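\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}

\title{$\Z_5$-connectivity of 4-edge-connected, 2-unbalanced signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018, Li, Luo, Ma, and Zhang proved that every 4-edge-connected, 2-unbalanced signed graph is $A$-connected for every abelian group $A$ of order at least 4, except possibly $\Z_5$. This paper removes the exception. The same method gives $\Z_7$-connectivity for 3-edge-connected, 2-unbalanced signed graphs in which no edge-cut of size at most 4 separates two negative cycles.
\end{abstract}

\section{Introduction}

Our graphs are finite and may have loops and parallel edges. For $X\subseteq V(G)$, we write $\delta(X)$ for the set of edges with exactly one end in $X$. In a \emph{signed graph} every edge $e$ has a sign $\sigma(e)=\pm1$. A cycle is \emph{negative} if it has an odd number of negative edges. A signed graph is \emph{unbalanced} if it has a negative cycle, and \emph{balanced} otherwise.

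As in Bouchet \cite{Bouchet}, an edge $e$ is made of two half-edges $h,h'$. An \emph{orientation} gives them values $\tau(h),\tau(h')\in\{-1,1\}$ whose product is $-\sigma(e)$, and an oriented signed graph is called \emph{bidirected}. Let $H_v$ be the set of half-edges at $v$, and let $e_h$ be the edge containing $h$. A function $\phi$ from $E(G)$ to an abelian group $A$ has \emph{boundary}
\[ \partial\phi(v)=\sum_{h\in H_v}\tau(h)\phi(e_h). \]
A positive edge contributes $0$ to $\sum_v\partial\phi(v)$, and a negative edge $e$ contributes $\pm2\phi(e)$. In particular, this sum is even when $A=\Z$.

To \emph{switch} at $v$ is to negate $\tau$ on $H_v$ and update the signs accordingly. This preserves the negative cycles, and its only effect on a boundary is to negate the value at $v$. We call $G$ \emph{2-unbalanced} if at least two edges are negative after any sequence of switches. A connected unbalanced signed graph is \emph{$A$-connected} if every $\beta:V(G)\to A$ with $\sum_v\beta(v)\in 2A$ is the boundary of a function $\phi:E(G)\to A\setminus\{0\}$. This property does not depend on the orientation and is preserved by switching. When $|A|$ is odd there is no restriction on $\beta$, and the choice $\beta=0$ shows that being 2-unbalanced is necessary.

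Group connectivity was introduced for ordinary graphs by Jaeger, Linial, Payan, and Tarsi \cite{JLPT}. They proved that 4-edge-connectivity suffices for every group of order at least 4, and that 3-edge-connectivity suffices for every group of order at least 6. Each of these theorems has been extended to signed graphs with one group missing.

\begin{theorem}[Li, Luo, Ma, and Zhang \cite{LLMZ}]\label{thm:LLMZ}
Every 4-edge-connected, 2-unbalanced signed graph is $A$-connected whenever $|A|\ge4$ and $|A|\ne5$.
\end{theorem}

\begin{theorem}[Brewer Castano, McDonald, and Nurse \cite{BMN}]
Every 3-edge-connected, 2-unbalanced signed graph is $A$-connected whenever $|A|\ge6$ and $|A|\ne7$.
\end{theorem}

\begin{problem}\label{prob}
Is every 4-edge-connected, 2-unbalanced signed graph $\Z_5$-connected?
\end{problem}

We show that the answer is yes. In fact a weaker hypothesis is enough, and it permits 3-edge-cuts.

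\begin{theorem}\label{thm:main}
Let $G$ be a 2-unbalanced signed graph. If $G-e$ has two edge-disjoint spanning trees for every edge $e$, then $G$ is $\Z_5$-connected.
\end{theorem}

\begin{corollary}\label{cor:main}
Every 4-edge-connected, 2-unbalanced signed graph is $A$-connected for every abelian group $A$ with $|A|\ge4$.
\end{corollary}

The edge-connectivity here cannot be lowered, since the Petersen graph has a 2-unbalanced signature with no nowhere-zero $\Z_5$-flow \cite{BMN}.

Our method also applies to the other missing group. The authors of \cite{BMN} proved $\Z_7$-connectivity under the extra assumption that there are no two disjoint negative cycles. We need only exclude pairs that are separated by a small cut.

\begin{theorem}\label{thm:seven}
Let $G$ be a 3-edge-connected, 2-unbalanced signed graph. If no edge-cut of size at most 4 has a negative cycle on each side, then $G$ is $\Z_7$-connected.
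\end{theorem}

This covers, for instance, every 2-unbalanced signature of a cyclically 5-edge-connected cubic graph. We have not been able to remove the assumption on small cuts, so Theorem \ref{thm:seven} is only a partial answer for $\Z_7$.

The idea behind both theorems comes from the work of DeVos, Nurse, and \v S\'amal \cite{DNS} on Bouchet's conjecture. In an ordinary graph, a modular flow can be lifted to an integer flow with small values. In a signed graph the general lifting theorem of Bouchet loses a factor of two. Extending an argument of Xu and Zhang \cite{XZ}, they avoid most of this loss by encoding the lift as a perfect matching in an auxiliary graph. They also allow the functions in their construction, which they call preflows, to have the wrong boundary at selected vertices. We use both devices, with a prescribed boundary in place of zero.

There is other recent work in this direction. Nurse \cite{Nurse} proved Bouchet's conjecture for cyclically 5-edge-connected cubic graphs. Echeverr\'ia and Henderschedt \cite{EH} used Tutte's factor theorem to find a nowhere-zero 8-flow in every flow-admissible signed graph. The closest work to ours is by Jafari \cite{Jafari}, who rounds a real approximation to obtain modulo-$k$ orientations of $(2k+2)$-edge-connected signed graphs, subject to a necessary condition on the signature. Taking $k=5$ and tripling every edge, his theorem gives the case $\beta=0$ of Problem \ref{prob}, and his method appears to offer another route to the 4-edge-connected case for general $\beta$. We construct our approximation combinatorially, which gives it a parity property that saves one edge in every cut. This saving is what admits the cuts of size 3 in Theorem \ref{thm:main} and those of size 5 in Theorem \ref{thm:seven}.

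\section{Outline}

We prove the two theorems together. Throughout, $m\in\{2,3\}$ and $k=2m+1$. Given $\beta:V(G)\to\Z_k$, our goal is a function $\psi:E(G)\to\{1,\dots,k-1\}$ whose boundary is congruent to $\beta$.

It helps to think first of real values modulo $k$, to be kept at distance at least $k/(2m)=1+1/(2m)$ from zero. Choose a spanning tree $T$, put the value $k/(2m)$ on every edge outside $T$, and use $T$ to correct the boundary. Now add $k/m$ times a $\Z_m$-flow. The edges outside $T$ stay far enough from zero whichever flow is used, while each edge of $T$ rules out at most one of its $m$ possible values. This leads to the following definition.

A spanning tree $T$ of a bidirected graph $G$ is \emph{$m$-flexible} if for every $c:E(T)\to\Z$ there exists $x:E(G)\to\Z$ such that
\begin{itemize}
\item $x(e)\not\equiv c(e)\pmod m$ for every $e\in E(T)$,
\item $\partial x(v)\equiv0\pmod m$ for every $v\in V(G)$, and
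\item $\sum_v\partial x(v)\equiv0\pmod{2m}$.
\end{itemize}
For $m=3$ the last condition follows from the second, since the sum is always even. Switching does not affect any of the three conditions.

Two complications remain. First, a tree cannot correct every boundary in an unbalanced graph, so a small error is left over. We place this error at the ends of two negative edges. Second, the real values must be rounded to integers. This is a factor problem in an auxiliary graph, and it has parity obstructions. Each obstruction is overcome by one unit of room on a certain edge-cut. Every edge supplies at least $1/(2m)$, and the total on a cut will be a multiple of $1/m$, so $2m-1$ edges are enough. Moreover, Tutte's condition can only fail by at least 2, and this margin absorbs the error.

Sections 3 and 4 find flexible trees for $m=2$ and $m=3$. Section 5 builds the approximate solution, scaled by $2m$ so that its values are integers. Section 6 gives the form of Tutte's theorem that we need, and Section 7 carries out the rounding. The main results are deduced in Section 8.

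\section{Finding a 2-flexible tree}

The use of two disjoint spanning trees goes back to Jaeger \cite{Jaeger}, and Raspaud and Zhu \cite{RZ} adapted it to signed graphs. We need a negative cycle that avoids one of the trees. We find it with the exchange argument from the standard proof of the tree packing theorem (see \cite{Diestel}).

\begin{lemma}\label{lem:tree}
Let $G=(V,E)$ be an unbalanced signed graph such that $G-e$ has two edge-disjoint spanning trees for every $e\in E$. Then $G$ has a spanning tree $T$ for which $G-E(T)$ is connected and unbalanced.
\end{lemma}

\begin{proof}
Consider ordered pairs $(T_1,T_2)$ of edge-disjoint spanning trees, and call an edge \emph{spare} for a pair if it is in neither tree. An \emph{exchange} adds a spare edge to one of the trees and deletes an edge of the resulting cycle. Fix a pair, and let $\mathcal P$ be the set of pairs that can be reached from it by exchanges. Suppose for a contradiction that $G-E(T_1)$ is balanced for every pair in $\mathcal P$.

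Switch so that, for the initial pair, all edges outside $T_1$ are positive. Every exchange preserves this property. An exchange in $T_2$ leaves $T_1$ unchanged. After an exchange in $T_1$, the graph $G-E(T_1)$ is balanced and contains the all-positive spanning tree $T_2$, so all its edges are positive. Therefore the set $S$ of edges that are spare for some pair in $\mathcal P$ contains only positive edges.

The cycle formed by adding a spare edge to $T_i$ lies in $S$, since any of its edges may be deleted. So exchanges do not alter the vertex sets of the components of $(V,E(T_i)\cap S)$. Every edge of $S$ is spare for some pair, and hence has both ends in one such component. It follows that, for every pair in $\mathcal P$, both $T_1$ and $T_2$ contain a spanning tree of each component of $(V,S)$.

Let $r$ be the number of these components. Each tree has exactly $r-1$ edges between different components, and no such edge is spare, so $G$ has exactly $2(r-1)$ of them. If $r\ge2$, deleting one leaves too few for two edge-disjoint spanning trees. Thus $r=1$ and $E(T_1)\subseteq S$. Now every edge of $G$ is positive, a contradiction.
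\end{proof}

\begin{lemma}\label{lem:2flex}
If $T$ is a spanning tree of a bidirected graph $G$ and $G-E(T)$ is connected and unbalanced, then $T$ is 2-flexible.
\end{lemma}

\begin{proof}
Given $c$, let $D$ be the set of edges $e\in E(T)$ with $c(e)$ even. As $G-E(T)$ is connected, we may add edges outside $T$ to $D$ so that every vertex has even degree in the resulting set $F$. If $F$ has an odd number of negative edges, replace it by its symmetric difference with a negative cycle of $G-E(T)$. The indicator function $x$ of $F$ satisfies the first two conditions. It satisfies the third because $\sum_v\partial x(v)$ is a sum of an even number of terms $\pm2$.
\end{proof}

\section{Finding a 3-flexible tree}

Here we use a version of the decomposition of Jaeger, Linial, Payan, and Tarsi \cite{JLPT}, started from a negative cycle. Related decompositions of signed graphs appear in \cite{DeVos,BMN}. We include a proof of the version we need, beginning with a single step.

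\begin{lemma}\label{lem:ear}
Let $G$ be a 3-connected cubic graph. Let $U\subseteq V(G)$ be nonempty, suppose that $H=G-U$ is connected with at least two vertices, and let $r\in V(H)$. Then there is a path $P\subseteq H-r$, possibly a single vertex, with the following properties:
\begin{enumerate}
\item there are distinct edges $a,a'$ joining the first and last vertex of $P$, respectively, to $U$,
\item $H-V(P)$ is connected, and every vertex of $P$ has a neighbour in it.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that every component of $H-r$ sends at most one edge to $U$. Then each sends at least two edges to $r$. So there is only one component, and $r$ sends at most one edge to $U$. This gives $|\delta(U)|\le2$, which is impossible. Hence some path in $H-r$ has the first property.

Choose $P,a,a'$ with the first property so that the component $M$ of $H-V(P)$ containing $r$ is as large as possible. The graph $H'=H-V(M)$ is connected. Each vertex of $P$ has exactly one edge outside $E(P)\cup\{a,a'\}$. Call the vertex \emph{good} if this edge ends in $M$. There is at least one good vertex, since $H$ is connected.

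Let $u$ be good. No component of $H'-u$ sends two edges to $U$, since a path in such a component would leave a larger $M$. On the other hand, every component of $H'-u$ contains a component of $P-u$, and hence an end of $a$ or $a'$. We draw two conclusions. The only edges from $H'$ to $U$ are $a$ and $a'$. Also, if $P-u$ has two components, then they lie in different components of $H'-u$.

Suppose that some vertex of $P$ is not good, and let $R$ be a maximal subpath of $P$ with no good vertex. Delete all good vertices from $H'$, and let $X$ be the vertex set of the component containing $R$. By the second conclusion, $X\cap V(P)=V(R)$. There is no edge from $X$ to $M$. So by the first conclusion, $\delta(X)$ consists of the two edges of $E(P)\cup\{a,a'\}$ that leave $R$. This contradicts 3-connectivity.

Thus every vertex of $P$ is good. It follows that $H'=P$, and the second property holds.
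\end{proof}

\begin{lemma}\label{lem:3flex}
Every 3-edge-connected, unbalanced bidirected graph $G$ has a 3-flexible spanning tree.
\end{lemma}

\begin{proof}
It suffices to find a spanning tree $T$ such that every $c:E(T)\to\Z_3$ is avoided on all of $T$ by some $x:E(G)\to\Z_3$ with $\partial x=0$. This is trivial if $G$ has one vertex.

\medskip
\noindent Case 1: $G$ is simple and cubic.
\medskip

Then $G$ is 3-connected. Tutte \cite{Tutte63} proved that the cycle space of a simple 3-connected graph is generated by its induced non-separating cycles. So one such cycle, say $C$, is negative. Fix a vertex $r\notin V(C)$. Starting with $U=V(C)$, apply Lemma \ref{lem:ear} repeatedly, each time adding the new path to $U$, until only $r$ remains. Let the paths be $P_1,\dots,P_t$, with associated edges $a_i,a_i'$.

In the list $C,P_1,\dots,P_t,r$, every vertex other than $r$ has exactly one edge to a later member. These edges form a spanning tree $T$. They are precisely the edges $a_i,a_i'$ for $1\le i\le t$, together with the three edges at $r$.

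Given $c$, we define $x$ by working backward through the list. Each edge at $r$ has two permitted values, and the sum of two 2-element subsets of $\Z_3$ is all of $\Z_3$. So we may choose permitted values with $\partial x(r)=0$.

When we reach $P_i$, the edges to later members already have values. For each choice of $x(a_i)$, the equations $\partial x=0$ along $P_i$ determine $x$ on $E(P_i)\cup\{a_i'\}$, and distinct choices give distinct values of $x(a_i')$. At most two of the three choices are forbidden, so we take a remaining one.

Finally we reach $C$. Since $C$ is negative, for each $v\in V(C)$ there is a function $E(C)\to\{-1,1\}$ with boundary $\pm2$ at $v$ and $0$ elsewhere. A linear combination of these functions over $\Z_3$ makes $\partial x$ vanish on $C$.

\medskip
\noindent Case 2: $G$ is any other graph with at least two vertices.
\medskip

For each vertex $v$, of degree $d\ge3$, take a prism $C_d\,\square\,K_2$ and subdivide $d$ distinct edges once each. Make all edges of this gadget positive. Form $G'$ by replacing $v$ with its gadget and attaching the half-edges of $H_v$ to distinct subdivision vertices. Then $G'$ is simple, cubic, and unbalanced.

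We claim that $G'$ is 3-edge-connected. The only cuts of size at most 2 in a gadget consist of the two edges at a subdivision vertex. A cut of size at most 2 in $G'$ must split some gadget, so it consists of the two gadget edges at one subdivision vertex. Moving this vertex to the other side gives a cut of size 1 that splits no gadget, which is impossible.

Let $T'$ be the tree of $G'$ given by Case 1. The edges of $T'$ that belong to $G$ form a connected spanning subgraph of $G$, and we choose a spanning tree $T$ inside it. Given $c$ on $T$, extend it arbitrarily to $T'$, find $x$ on $G'$, and restrict $x$ to $E(G)$. As gadget edges are positive, the boundary of the restriction at $v$ is the sum of the boundaries over the gadget of $v$, which is zero.
\end{proof}

\section{Forming an approximate solution}

The function $f$ in the next lemma plays the role of the preflows in \cite{DNS}. After division by $2m$, its values lie strictly between $1$ and $k-1$, and its boundary is correct except at four or fewer vertices.

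\begin{lemma}\label{lem:approx}
Let $G=(V,E)$ be a bidirected graph with an $m$-flexible spanning tree $T$ whose edges are all positive. Let $e_1,e_2$ be distinct negative edges, and let $\beta:V\to\Z_k$. Then there exist $f:E\to\Z$ and $b,\eta:V\to\Z$ with the following properties:
\begin{enumerate}
\item $2m+1\le f(e)\le4m^2-1$ for every $e\in E$,
\item $\partial f=2mb+2\eta$,
\item $b\equiv\beta\pmod k$, and $\sum_vb(v)$ is even,
\item there are a sign $\rho=\pm1$ and nonnegative integer weights on the four half-edges of $e_1,e_2$ such that $\rho\,\eta(v)$ is the total weight of those half-edges at $v$. The weights sum to at most $k$, and any two differ by at most 1.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ is odd, we may choose $b_0:V\to\Z$ congruent to $\beta$ and with even sum. Start with $f_0=0$ on $T$ and $f_0=k$ elsewhere, and define the integer $\gamma$ by
\[ 2\gamma=\sum_v\partial f_0(v)-2m\sum_vb_0(v). \]
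Adding $2k$ to $f_0(e_1)$ changes $\gamma$ by $\pm2k$. So after changing $f_0(e_1)$ by a multiple of $2k$ we may assume $|\gamma|\le k$. Divide $|\gamma|$ as evenly as possible among the four half-edges, choose $\rho$ with $\rho|\gamma|=\gamma$, and let property 4 define $\eta$.

The function $2mb_0+2\eta-\partial f_0$ has sum zero. As $T$ is a spanning tree with positive edges, this function is the boundary of an integer function supported on $T$. Adding that function to $f_0$, we obtain
\[ \partial f_0=2mb_0+2\eta,\qquad f_0(e)\equiv k\pmod{2k}\ \text{ for every } e\notin E(T). \]

Call an integer \emph{small} if it is congruent modulo $2mk$ to one of $-(k-1),\dots,k-1$. For $e\notin E(T)$, no integer $f_0(e)+2kj$ is small. For $e\in E(T)$, the integers $j$ for which $f_0(e)+2kj$ is small form at most one residue class modulo $m$. Let $c(e)$ represent this class if it exists, and let $c(e)$ be arbitrary otherwise. Choose $x$ for this $c$ as in the definition of a flexible tree, and put
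\[ f=f_0+2kx-2mkz,\qquad b=b_0+k\left(\tfrac1m\partial x-\partial z\right), \]
where $z:E\to\Z$ is chosen so that $0\le f<2mk$.

No value of $f$ is small, so $k\le f\le(2m-1)k$, which is property 1. Property 2 follows by taking boundaries. Both $\frac1m\partial x$ and $\partial z$ are integer functions with even sum, and this gives property 3.
\end{proof}

\section{Factors in an auxiliary graph}

For a function $d$ on the vertices and a vertex set $X$, we write $d(X)=\sum_{v\in X}d(v)$. We use the following extension of Tutte's perfect matching theorem.

\begin{theorem}[Tutte \cite{Tutte52}]\label{thm:tutte}
Let $K$ be a loopless multigraph and let $d:V(K)\to\Z_{\ge0}$. Then $K$ has a spanning subgraph with degree function $d$ if and only if, for all disjoint $S,R\subseteq V(K)$, the number
\[ d(S)-d(R)+\sum_{v\in R}\deg_{K-S}(v) \]
is at least the number of components $X$ of $K-(S\cup R)$ for which $d(X)+e_K(X,R)$ is odd.
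\end{theorem}

We next translate this to bidirected graphs. The connection between bidirected graphs and matchings is due to Edmonds and Johnson \cite{EJ}.

Let $G=(V,E)$ be bidirected and let $b:V\to\Z$. For $y:V\to\{-1,0,1\}$ and an edge $e$ with half-edges $h$ at $u$ and $h'$ at $v$, put
\[ \nabla y(e)=\tau(h)y(u)+\tau(h')y(v). \]
Then $\sum_vy(v)\partial\phi(v)=\sum_e\phi(e)\nabla y(e)$ for every $\phi:E\to\Z$. Let $g_y(e)=k-1$ if $\nabla y(e)>0$, and let $g_y(e)=1$ otherwise. The \emph{slack} of $y$ is the integer
\[ s(y)=\sum_{e\in E}g_y(e)\nabla y(e)-\sum_{v\in V}b(v)y(v). \]

A \emph{zero component} of $y$ is the vertex set $X$ of a component of $G[y^{-1}(0)]$. It is \emph{odd} if $b(X)+\sum_{e\in\delta(X)}g_y(e)$ is odd. Let $q(y)$ be the number of odd zero components. The edges with $\nabla y(e)$ odd are exactly those that leave a zero component, and so
\begin{equation}\label{eq:parity}
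s(y)-q(y)\equiv b(V)\pmod2.
\end{equation}

We will also use the following fact. If $G[X]$ is balanced, then its edges can be made positive by switching. Equivalently, there is a function $\epsilon$, equal to $\pm1$ on $X$ and to $0$ elsewhere, with $\nabla\epsilon=0$ on every edge of $G[X]$. We say that $\epsilon$ \emph{balances} $X$.

\begin{lemma}\label{lem:barrier}
Suppose that $b(V)$ is even and that no $\psi:E\to\{1,\dots,k-1\}$ has $\partial\psi=b$. Then there exists $y:V\to\{-1,0,1\}$ such that $s(y)\le q(y)-2$ and every zero component of $y$ induces an unbalanced subgraph.
\end{lemma}

\begin{proof}
Call $y$ a \emph{barrier} if $s(y)<q(y)$. By \eqref{eq:parity}, a barrier has $s(y)\le q(y)-2$. We first show that a barrier exists, using two operations to simplify $G$.

The first operation subdivides an edge $e=uv$ into edges $e',e''$ with a new vertex $w$. We keep $\tau$ on the old half-edges, give the two half-edges at $w$ opposite values, and set $b(w)=0$. This forces $\psi(e')=\psi(e'')$, so there is still no solution. Let $y^*$ be a barrier in the new graph, and let $y$ be its restriction to $V$. We claim that $y$ is a barrier.

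We have $\nabla y(e)=\nabla y^*(e')+\nabla y^*(e'')$, and the function $t\mapsto\max\{t,(k-1)t\}$ is subadditive. Hence $s(y)\le s(y^*)$. A zero component of $y^*$ that avoids $u,v,w$ is a zero component of $y$ with the same parity. So $q(y)\ge q(y^*)-1$, except possibly when $y(u)=y(v)=0\ne y^*(w)$. In that case $q(y)\ge q(y^*)-2$ and $s(y)=s(y^*)-(k-2)$. Either way, $s(y)-q(y)\le s(y^*)-q(y^*)+1\le-1$, as claimed.

The second operation reverses an edge $e$. For each half-edge $h$ of $e$, subtract $k\tau(h)$ from $b$ at the end of $h$, and then negate $\tau(h)$. Solutions correspond under $\psi(e)\mapsto k-\psi(e)$. The value $\nabla y(e)$ is negated, and if it is nonzero then $g_y(e)$ becomes $k-g_y(e)$. It follows that $s$ and $q$ are unchanged, as is the parity of $b(V)$.

Subdivide every loop, then subdivide every positive edge into two negative edges, and then reverse edges as needed. We may thus assume that $G$ is loopless and that $\tau=1$ on every half-edge. Form the auxiliary graph $K$ by replacing each edge with $k-2$ parallel edges, and put $d(v)=b(v)-\deg_G(v)$. A spanning subgraph of $K$ with degree function $d$ would give a solution, in which $\psi(e)-1$ is the number of copies of $e$ used. So there is no such subgraph. For $S=y^{-1}(-1)$ and $R=y^{-1}(1)$ we have
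\[ s(y)=d(S)-d(R)+\sum_{v\in R}\deg_{K-S}(v), \]
and a zero component $X$ is odd exactly when $d(X)+e_K(X,R)$ is odd. If some $d(v)$ is negative, then $S=\{v\}$ and $R=\emptyset$ give a barrier. Otherwise Theorem \ref{thm:tutte} provides one.

Now return to the original graph, and choose a barrier $y$ with as few zeros as possible. Suppose that some $\epsilon$ balances a zero component $X$. On each edge of $\delta(X)$, the value $\nabla(y\pm\epsilon)$ is $0$ or $2\nabla y$. On every other edge it equals $\nabla y$. Hence $s(y\pm\epsilon)=s(y)\pm t$, where
\[ t=\sum_{e\in\delta(X)}g_y(e)\nabla\epsilon(e)-\sum_{v\in X}b(v)\epsilon(v). \]
The integer $t$ is odd exactly when $X$ is odd. The other zero components and their parities are unchanged, so $q(y\pm\epsilon)\ge q(y)-|t|$. Thus one of $y\pm\epsilon$ is a barrier with fewer zeros, a contradiction.
\end{proof}

\section{Approximate solutions to integer solutions}

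We now show that the approximate solution leaves no room for a barrier.

\begin{lemma}\label{lem:round}
Let $m\in\{2,3\}$, and let $G=(V,E)$ be a 3-edge-connected, 2-unbalanced bidirected graph with an $m$-flexible spanning tree. Suppose that every edge-cut with a negative cycle on each side has size at least $2m-1$. Then $G$ is $\Z_{2m+1}$-connected.
\end{lemma}

\begin{proof}
Switch so that the edges of the tree are positive. As $G$ is 2-unbalanced, it has distinct negative edges $e_1,e_2$. Let $\beta:V\to\Z_k$, and apply Lemma \ref{lem:approx} to obtain $f,b,\eta$. It suffices to find $\psi:E\to\{1,\dots,k-1\}$ with $\partial\psi=b$.

We begin with two estimates that hold for every $y:V\to\{-1,0,1\}$. Define
\[ w_y(e)=\bigl(2m\,g_y(e)-f(e)\bigr)\nabla y(e). \]
Since $\partial f=2mb+2\eta$, we have
\begin{equation}\label{eq:slack}
2m\,s(y)=\sum_{e\in E}w_y(e)+2\sum_{v\in V}\eta(v)y(v).
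\end{equation}

The first estimate concerns cuts. The bounds $2m+1\le f(e)\le4m^2-1$ give $w_y(e)\ge|\nabla y(e)|$. When $|\nabla y(e)|=1$, we also have $w_y(e)\equiv f(e)\pmod2$. As $\partial f$ is even at every vertex, the sum of $f$ over any edge-cut is even. Therefore:
\begin{itemize}
\item[$(\star)$] If $|\nabla y|=1$ on $\delta(X)$, then $\sum_{e\in\delta(X)}w_y(e)$ is even and is at least $|\delta(X)|$.
\end{itemize}

The second estimate concerns the error. Let $D$ be the set of edges with $|\nabla y(e)|=2$. We claim that
\begin{equation}\label{eq:error}
\sum_{e\in D}w_y(e)+2\sum_{v\in V}\eta(v)y(v)\ge-(4m-2).
\end{equation}
Let $W\le2m+1$ be the sum of the four weights defining $\eta$. If $W\le3$, the left side is at least $-6$, which is enough. Otherwise all four weights are positive. Let $e_j$ have ends $u,v$ and corresponding weights $p,p'$, so that it contributes $2\rho\,(p\,y(u)+p'y(v))$ to the second term. If $y(u)=y(v)=-\rho$, then $e_j\in D$ because $e_j$ is negative, and so $e_j$ also contributes at least $2$ to the first term. If not, its contribution to the second term is at least $-2\max\{p,p'\}$. In both cases its total contribution is at least $-2(p+p'-1)$. Summing over $j=1,2$ gives at least $-2(W-2)$, which proves \eqref{eq:error}.

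Now suppose for a contradiction that $\psi$ does not exist, and choose $y$ by Lemma \ref{lem:barrier}. Note that $y\ne0$, since $s(0)=q(0)=0$. So every zero component is a proper subset of $V$.

\medskip
\noindent Case 1: Every zero component $X$ has $|\delta(X)|\ge2m-1$.
\medskip

The cuts around the zero components are disjoint from one another and from $D$. By $(\star)$, each contributes at least $2m$ to \eqref{eq:slack}. Together with \eqref{eq:error}, this gives
\[ 2m\,s(y)\ge2m\,q(y)-(4m-2). \]
Hence $s(y)>q(y)-2$, a contradiction.

\medskip
\noindent Case 2: Some zero component $X$ has $|\delta(X)|\le2m-2$.
\medskip

By 3-edge-connectivity, $m=3$. Since $G[X]$ is unbalanced, our assumption on cuts shows that $G-X$ is balanced. So $X$ is the only zero component, and $s(y)\le q(y)-2\le-1$.

Let $\epsilon$ balance $V\setminus X$. Partition $V\setminus X$ into the set $Y_1$ where $y=\epsilon$ and the set $Y_2$ where $y=-\epsilon$. Let $y_i$ agree with $y$ on $Y_i$ and vanish elsewhere. Then $|\nabla y_i|$ is $1$ on $\delta(Y_i)$ and $0$ on all other edges. On an edge between $Y_1$ and $Y_2$ we have $\nabla y_1=\nabla y_2$, because $y_1-y_2=\epsilon$. Thus $\nabla y_1$ and $\nabla y_2$ never have opposite signs, and $s(y)=s(y_1)+s(y_2)$.

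Choose $i$ with $s(y_i)\le-1$. Then $Y_i$ is a nonempty proper subset of $V$, so $|\delta(Y_i)|\ge3$, and $(\star)$ gives $\sum_ew_{y_i}(e)\ge4$. No edge has $|\nabla y_i|=2$, so neither $e_1$ nor $e_2$ has $y_i=-\rho$ at both ends. Each of the four weights is at most $2$, since they sum to at most $7$ and differ by at most $1$. Hence $2\sum_v\eta(v)y_i(v)\ge-8$. Now \eqref{eq:slack} gives $6s(y_i)\ge-4$, and this contradiction completes the proof.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis implies that $G$ is 3-edge-connected. Orient $G$ arbitrarily. By Lemmas \ref{lem:tree} and \ref{lem:2flex}, it has a 2-flexible spanning tree. For $m=2$ the condition on cuts in Lemma \ref{lem:round} follows from 3-edge-connectivity, so $G$ is $\Z_5$-connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:LLMZ}, we need only consider $A=\Z_5$. Nash-Williams \cite{NW} and Tutte \cite{Tutte61} proved that a graph has two edge-disjoint spanning trees if every partition of its vertices into $r\ge2$ parts has at least $2(r-1)$ edges between parts. In a 4-edge-connected graph there are at least $2r$ such edges, so the condition still holds after any edge is deleted. Theorem \ref{thm:main} now applies.
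\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Orient $G$ arbitrarily. Lemma \ref{lem:3flex} provides a 3-flexible spanning tree, and Lemma \ref{lem:round} with $m=3$ shows that $G$ is $\Z_7$-connected.
\end{proof}

\end{document}
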